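\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\op}{^\mathrm{op}}
\newcommand{\du}[1]{#1^\circ}
\newcommand{\sd}[1]{#1^\bullet}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Run}{\mathbf{Run}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\comp}{\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fun}{\Rightarrow}
\newcommand{\lol}{\multimap}
\newcommand{\ot}{\otimes}
\newcommand{\seq}{\mathbin{;}}

\begin{document}

\title{Sweedler Duals of Arbitrary Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
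\institute{}
\maketitle

\begin{abstract}
The Sweedler dual of a monad is the greatest comonad interacting with it. The known general existence results assume that the monad is accessible. We determine when this assumption can be dropped. On a locally presentable symmetric monoidal closed category, all monads have Sweedler duals if and only if the category has a cogenerating set. So they do on every Grothendieck topos, but not on $\Cat$. We prove a corresponding necessary and sufficient condition for any accessible residual monad, for both plain and strong interaction laws. On Cartesian closed categories, we compute the Sweedler dual by one equalizer. On $\Set$, we show that, if $V=L$, a residual monad admits all Sweedler duals exactly when it is accessible, and that this fails if there is a proper class of measurable cardinals.
\end{abstract}

\section{Introduction}

Does every notion of computation have a most general notion of machine to run on?

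Katsumata, Rivas and Uustalu~\cite{KRU} made this question precise. Computations are given by a monad $T$ and machine behaviors by a comonad $D$. The two communicate through an interaction law $TX \times DY \to X \times Y$. More generally, the target may be $R(X \times Y)$, where a residual monad $R$ holds the effects that the machine leaves unserviced. Their central result identifies the greatest comonad interacting with $T$ as the Sweedler dual $\sd{T}$, provided that this exists. They asked for general ways to compute it, and about its residual and linear versions.

Two general treatments have appeared since. Garner~\cite{Gar22} computed $\sd{T}$ for accessible monads on $\Set$. McDermott, Rivas and Uustalu~\cite{MRU22} treated accessible strong monads $T$ and $R$ on a locally presentable symmetric monoidal closed category. Accessibility of $T$ excludes the powerset, continuation and selection monads. It is not evident that it can be avoided: the dual of a functor is an end over a large category, and the Sweedler dual needs a cofree construction on top of that.

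We show that the size of $T$ is irrelevant as soon as residual computations can be told apart by mapping their return values into a fixed set of objects. We call this a \emph{test set} for $R$. If there is no test set, some monad has no Sweedler dual.

Our results are these.
\begin{enumerate}[label=(\roman*)]
\item Over a locally presentable symmetric monoidal closed category and for accessible $R$, every monad has an $R$-Sweedler dual \emph{if and only if} $R$ has a test set. The Sweedler dual is then accessible, even when $T$ is not. For $R=\Id$, the condition says that the category has a cogenerating set (Theorem~\ref{thm:main}, Section~\ref{sec:existence}).
\item Over a Cartesian closed category with countable limits, the Sweedler dual exists whenever the duals used to define it in~\cite{KRU} do, and it is given by one equalizer. For strong interaction laws, it is the subfunctor of the dual cut out by two equations (Theorem~\ref{thm:ccc}, Section~\ref{sec:computing}).
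\item Over $\Set$, accessibility of $R$ is sufficient for all $R$-Sweedler duals to exist. It is also necessary if $V=L$. It is not necessary if there is a proper class of measurable cardinals (Theorem~\ref{thm:set}, Section~\ref{sec:large}).
\end{enumerate}

\medskip

We use the basic theory of locally presentable categories~\cite{AR94}. A functor between such categories is \emph{accessible} if it preserves $\lambda$-filtered colimits for some regular $\lambda$. The base category $\C=(\C,I,\ot,\lol)$ is always locally small and symmetric monoidal closed. Our foundation is G\"odel--Bernays set theory with global choice.

The definitions have two readings. In the \emph{plain} reading, that of~\cite{KRU}, endofunctors, (co)monads and natural transformations are ordinary ones. In the \emph{strong} reading, that of~\cite{MRU22}, they are all strong, i.e., $\C$-enriched. Statements hold in both readings unless we name one. On $\Set$, the readings coincide.

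\section{Interaction laws and runners}
\label{sec:prelim}

We first recall the definitions and reduce the existence of the Sweedler dual to that of cofree runners. This section is essentially known~\cite{KRU,UV20,MRU22}. We include proofs because we need the results without accessibility. Fix a monad $R=(R,\eta^R,\mu^R)$ on $\C$.

\subsection{Duals and Sweedler duals}

For an endofunctor $F$ and objects $Z$, $Y$, let $\Phi_F(Z,Y)$ be the collection of families
\[
\phi_X : FX \ot Z \to R(X \ot Y)
\]
natural in $X$. We say that $F$ has an \emph{$R$-dual} $\du{F}$ if, for each $Y$, the functor $\Phi_F(-,Y)$ is represented by an object $\du{F}Y$. In other words, $\du{F}Y=\int_X FX \lol R(X \ot Y)$.

An \emph{$R$-residual interaction law} of a monad $(T,\eta,\mu)$ and a comonad $(D,\eps,\de)$ is a family $\psi_{X,Y} : TX \ot DY \to R(X \ot Y)$, natural in $X$ and $Y$, such that
\begin{align*}
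\psi_{X,Y} \comp (\eta_X \ot \id) &= \eta^R \comp (\id \ot \eps_Y), \\
\psi_{X,Y} \comp (\mu_X \ot \id) &= \mu^R \comp R\psi_{X,Y} \comp \psi_{TX,DY} \comp (\id \ot \de_Y).
\end{align*}
An \emph{$R$-Sweedler dual} of $T$ is a comonad $\sd{T}$ with a law $\sd{\psi}$ such that every law of $T$ and any comonad $D$ equals $\sd{\psi} \comp (\id \ot h)$ for a unique comonad map $h : D \to \sd{T}$. We omit the prefix $R$ when $R=\Id$. By~\cite[Sect.~3.4]{KRU}, this agrees with the definition given there whenever the duals of $\Id$, $T$ and $TT$, which that definition mentions, exist.

\subsection{Sweedler duals in terms of runners}

A \emph{runner} of $T$ is an object $Y$ with $\theta \in \Phi_T(Y,Y)$ such that
\begin{equation}\label{eq:runner}
\theta_X \comp (\eta_X \ot \id) = \eta^R, \qquad
\theta_X \comp (\mu_X \ot \id) = \mu^R \comp R\theta_X \comp \theta_{TX}.
\end{equation}
A \emph{runner map} $(Y,\theta) \to (Y',\theta')$ is a map $f : Y \to Y'$ such that
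\begin{equation}\label{eq:map}
R(\id \ot f) \comp \theta_X = \theta'_X \comp (\id \ot f).
\end{equation}
We get a category $\Run(T,R)$ and a forgetful functor $U : \Run(T,R) \to \C$.

\begin{lemma}\label{lem:epi}
Let $\theta \in \Phi_T(Y,Y)$. If there is a jointly epic family of maps $f_i$ from runners to $(Y,\theta)$ satisfying~\eqref{eq:map}, then $(Y,\theta)$ is a runner. The functor $U$ creates colimits.
\end{lemma}
\begin{proof}
Each equation in~\eqref{eq:runner} is between maps out of an object $W \ot Y$. By~\eqref{eq:map}, it holds after precomposition with every $W \ot f_i$, and these maps are jointly epic. On a colimit of runners, there is a unique $\theta$ for which the coprojections satisfy~\eqref{eq:map}, since all functors $W \ot {-}$ preserve colimits. The first claim applies to it.
\qed\end{proof}

A law $\psi$ of $T$ and $D$ turns each coalgebra $(Y,\gamma)$ of the comonad $D$ into a runner $(Y,\psi_{-,Y} \comp (\id \ot \gamma))$. This defines a functor $\Coalg(D) \to \Run(T,R)$ over $\C$.

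\begin{lemma}\label{lem:cofree}
If $U$ has a right adjoint, the induced comonad is the $R$-Sweedler dual of $T$. Conversely, if $\C$ is cocomplete and $\sd{T}$ exists, then $\Coalg(\sd{T}) \cong \Run(T,R)$ over $\C$.
\end{lemma}
\begin{proof}
Let $(NY,\theta^Y)$ be the cofree runner on $Y$ and $(N,e,d)$ the induced comonad. Put $\sd{\psi}_{X,Y}=R(\id \ot e_Y) \comp \theta^Y_X$. As $d_Y$ is a runner map, $\theta^Y_X=\sd{\psi}_{X,NY} \comp (\id \ot d_Y)$. So the equations~\eqref{eq:runner} for $\theta^Y$, followed by $R(\id \ot e_Y)$, say that $\sd{\psi}$ is a law.

Let $\psi$ be a law of $T$ and $D$. The coalgebra $(DY,\de_Y)$ gives a runner $(DY,\theta)$ with $R(\id \ot \eps_Y) \comp \theta_X=\psi_{X,Y}$. Let $h_Y : DY \to NY$ be the runner map with $e_Y \comp h_Y=\eps_Y$. Then $\sd{\psi} \comp (\id \ot h)=\psi$. Naturality of $h$ and the equation $d_Y \comp h_Y=h_{NY} \comp Dh_Y \comp \de_Y$ are equations between runner maps into cofree runners, and they hold after composition with $e$. So $h$ is a comonad map. Any comonad map $h'$ with $\sd{\psi} \comp (\id \ot h')=\psi$ satisfies
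\[
\theta^Y_X \comp (\id \ot h'_Y)
= \psi_{X,NY} \comp (\id \ot (Dh'_Y \comp \de_Y))
= R(\id \ot h'_Y) \comp \theta_X .
\]
Thus $h'_Y$ is a runner map, and $h'=h$.

In the strong reading, the strength of $R$ makes $A \ot Y$ a runner for any object $A$ and runner $Y$. We give $N$ as strength the runner map $A \ot NY \to N(A \ot Y)$ induced by $A \ot e_Y$. This makes $e$ and $\sd{\psi}$ strong. The strength of $D$ is also a runner map, because $\psi$ and $\de$ are strong. The strength axioms for $N$, $d$ and $h$ can therefore be checked after composition with $e$, where they are immediate.

For the converse, take a small diagram $J$ in $\C$ and its density comonad~\cite{Dub70}. This is $D_JY=\int^j \C(Jj,Y) \bullet Jj$ in the plain reading and $D_JY=\int^j (Jj \lol Y) \ot Jj$ in the strong one. It comes with coalgebra structures $k_j : Jj \to D_JJj$. For any $W$, the maps $W \ot k_j$ exhibit $W \ot D_J{-}$ as the left Kan extension of $W \ot J{-}$ along $J$. So natural transformations out of $W \ot D_J{-}$ can be defined and compared by restriction along them. Using $\eps \comp k=\id$ and $\de \comp k=D_Jk \comp k$, we see that comonad maps $D_J \to \sd{T}$ correspond to liftings of $J$ to $\Coalg(\sd{T})$, while laws of $T$ and $D_J$ correspond to liftings of $J$ to $\Run(T,R)$. Hence the functor $\Coalg(\sd{T}) \to \Run(T,R)$ induced by $\sd{\psi}$ is bijective on liftings of $J$. Taking for $J$ a single object, and then a single arrow, shows that it is an isomorphism.
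\qed\end{proof}

\section{Existence of Sweedler duals}
\label{sec:existence}

\subsection{Test sets}

A \emph{test set} for $R$ is a set $\K$ of objects such that, for every $X$, the maps
\[
Rf : RX \to RK \qquad (K \in \K,\ f : X \to K)
\]
are jointly monic. This notion is the same in both readings. A test set for $\Id$ is a cogenerating set of $\C$.

\begin{theorem}\label{thm:main}
Let $\C$ be a locally presentable symmetric monoidal closed category and $R$ an accessible monad on it. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $R$ has a test set;
\item every endofunctor on $\C$ has an $R$-dual;
\item every monad on $\C$ has an $R$-Sweedler dual;
\item for every monad $T$, there is only a set of monad maps $T \to R$.
\end{enumerate}
When these hold, all $R$-duals and $R$-Sweedler duals are accessible, and all categories $\Run(T,R)$ are locally presentable. In particular, every monad on $\C$ has a Sweedler dual if and only if $\C$ has a cogenerating set.
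\end{theorem}

We give some instances before turning to the proof.

\begin{example}
Every monad has a Sweedler dual on the following categories: any Grothendieck topos, which is cogenerated by the objects $G \fun \Omega$ with $G$ in a generating set; posets and $\omega$-cpos, cogenerated by the two-element chain; and modules over a commutative ring $k$ with their tensor product, cogenerated by $\mathrm{Hom}_{\mathbb{Z}}(k,\mathbb{Q}/\mathbb{Z})$.
\end{example}

\begin{example}
The category $\Cat$ is extensive and Cartesian closed, as assumed in~\cite{KRU}, and locally finitely presentable. It has no cogenerating set. Indeed, given a set of small categories, all functors into them from a sufficiently large simple group are trivial. So some monad on $\Cat$ has no Sweedler dual. The same holds for 2-monads in the strong reading.
\end{example}

\begin{example}\label{ex:set}
If $R$ is a $\lambda$-accessible monad on $\Set$, the cardinals below $\lambda$ form a test set. For nonempty $X$, any two elements of $RX$ come from $RS$ for a nonempty $S \subseteq X$ with $|S|<\lambda$. If they differ, a retraction $X \to S$ keeps them apart. So every monad on $\Set$ has an $R$-Sweedler dual.
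\end{example}

\begin{example}
A cogenerating set is not enough in the residual case. On the topos of directed graphs, let $RX=1$ if $X$ has a loop and $RX=X$ otherwise. This is a finitary idempotent monad in the plain reading. Given $\K$, let $X$ be an infinite complete loopless graph larger than all members of $\K$. Any map $X \to K \in \K$ identifies two vertices, so $RK=1$. Thus $R$ has no test set.
\end{example}

\subsection{A non-existence result}

Without a test set, there are residual computations that agree under any given set of observations and yet differ. We collect all these discrepancies into one monad. Here $R$ need not be accessible.

\begin{proposition}\label{prop:nec}
Let $\C$ be complete and, in the strong reading, have a generating set. If $R$ has no test set, there is a monad $T$ with pairwise distinct monad maps $\pi_\alpha : T \to R$, one for each ordinal $\alpha$.
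\end{proposition}
\begin{proof}
For an object $M$, consider the continuation monad, given by $\Cont^M X=\prod_{f : X \to M} M$ in the plain reading and by $\Cont^M X=(X \lol M) \lol M$ in the strong one. An $R$-algebra structure $a : RM \to M$ gives a monad map $c^M : R \to \Cont^M$~\cite{Dub70,Koc70}. In the plain reading, its $f$-component is $a \comp Rf$. In the strong reading, it is the transpose of
\begin{equation}\label{eq:cont}
(X \lol M) \ot RX \to R((X \lol M) \ot X) \xrightarrow{R\ev} RM \xrightarrow{a} M .
\end{equation}

Write the class of objects of $\C$ as an increasing union of sets $\K_\alpha$. Using the free algebras $RK$, we get monad maps
\[
c_\alpha : R \to \textstyle\prod_{K \in \K_\alpha} \Cont^{RK} .
\]
They have two properties.

(a) \emph{If $X \in \K_\alpha$, then $c_{\alpha,X}$ is monic.} Indeed, evaluation at $\eta^R_X : X \to RX$ is a retraction of it.

(b) \emph{For every $\alpha$, some $c_{\alpha,X}$ is not monic.} In the plain reading, this holds because $\{RK \mid K \in \K_\alpha\}$ is not a test set. In the strong reading, we use instead the objects $G \lol M$, where $G$ is in a generating set and $M=RK$ with $K \in \K_\alpha$. There are $u \neq v : Z \to RX$ with $Rf \comp u=Rf \comp v$ for all $f : X \to (G \lol M)$. For $g : G \to (X \lol M)$ with transpose $f$, the composite of $g \ot RX$ and~\eqref{eq:cont} factors through $G \ot Rf$, by naturality of the strength. Since the maps $g \ot Z$ are jointly epic, $c^M_X \comp u=c^M_X \comp v$.

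Define $TX$ as the limit for which a map $Z \to TX$ consists of a map $r : Z \to RX$ and maps $r_\alpha : Z \to RX$, one for every ordinal, such that
\[
c_{\alpha,X} \comp r_\alpha = c_{\alpha,X} \comp r \quad\text{for all } \alpha .
\]
This limit is large, but it exists. By (a), the condition forces $r_\alpha=r$ as soon as $X \in \K_\alpha$, so the limit reduces to a small one. The diagram consists of monads and monad maps. Its pointwise limit $T$ therefore has a unique monad structure, and strength if required, for which the projections $\pi,\pi_\alpha : T \to R$ are monad maps.

Given $\alpha$, choose by (b) maps $u \neq v$ identified by $c_{\alpha,X}$. Put $r_\alpha=v$ and let all other components be $u$. The resulting map $Z \to TX$ separates $\pi_\alpha$ from every $\pi_\beta$ with $\beta \neq \alpha$.
\qed\end{proof}

\subsection{Accessibility of duals}

In this subsection, $\C$ is locally $\lambda$-presentable, $R$ preserves $\lambda$-filtered colimits, and $\K$ is a test set for $R$. Each functor $R(X \ot {-})$ then preserves $\lambda$-filtered colimits.

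The obstacle is that neither $R$ nor $X \ot {-}$ need preserve monomorphisms. We get around it with $\lambda$-pure maps, about which we need only the following two facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item The $\lambda$-pure maps are the $\lambda$-filtered colimits of split monomorphisms in the arrow category of $\C$ \cite[Prop.~2.30]{AR94}.
\item There are arbitrarily large regular $\kappa \geq \lambda$ such that every map from a $\kappa$-presentable object to an object $Y$ factors through a $\lambda$-pure map $Y' \to Y$ with $Y'$ $\kappa$-presentable \cite[Thm.~2.33 and its remark]{AR94}.
\end{enumerate}

\begin{lemma}\label{lem:pure}
Let $m : Y' \to Y$ be $\lambda$-pure with cokernel pair $p,q : Y \to Q$. For every $X$, the map $R(X \ot m)$ is the equalizer of $R(X \ot p)$ and $R(X \ot q)$.
\end{lemma}
\begin{proof}
If $m$ has a retraction $r$, define $t : Q \to Y$ by $t \comp p=\id$ and $t \comp q=m \comp r$. Then $r$ and $t$ make $m$ a split equalizer of $p$ and $q$, which every functor preserves. The general case follows by (P1), because cokernel pairs, equalizers and $R(X \ot {-})$ all commute with $\lambda$-filtered colimits.
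\qed\end{proof}

The next lemma says that it suffices to test return values, leaving the state alone. The objects needed for this do not depend on the state object.

\begin{lemma}\label{lem:uniform}
There is a set $\LL$ of objects such that, for all $X$ and $Y$, the maps $R(f \ot Y) : R(X \ot Y) \to R(L \ot Y)$, with $L \in \LL$ and $f : X \to L$, are jointly monic. Hence, for any $F$, $Z$, $Y$, a member of $\Phi_F(Z,Y)$ is determined by its components at $\LL$.
\end{lemma}
\begin{proof}
Fix $\kappa$ as in (P2). Let $\LL$ consist of the objects $Y' \lol K$, where $K \in \K$ and $Y'$ ranges over representatives of the $\kappa$-presentable objects.

Let $G$ be $\lambda$-presentable and let $u,v : G \to R(X \ot Y)$ be identified by all the maps $R(f \ot Y)$. It suffices to show that $u=v$. The object $Y$ is a $\lambda$-filtered colimit of $\lambda$-presentable objects, so $u$ and $v$ both factor through $R(X \ot A)$ for one such $A \to Y$. By (P2), there are a $\lambda$-pure $m : Y' \to Y$ with $Y'$ $\kappa$-presentable and maps $u'$, $v'$ such that $u=R(X \ot m) \comp u'$ and $v=R(X \ot m) \comp v'$.

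Take any $g : X \ot Y' \to K$ with $K \in \K$. Let $f : X \to L$ be its transpose, where $L=Y' \lol K$. Then
\[
R(L \ot m) \comp R(f \ot Y') \comp u' = R(f \ot Y) \comp u = R(f \ot Y) \comp v = R(L \ot m) \comp R(f \ot Y') \comp v' .
\]
By Lemma~\ref{lem:pure}, we can cancel $R(L \ot m)$. Composing with $R\ev$ then gives $Rg \comp u'=Rg \comp v'$. Since $\K$ is a test set, $u'=v'$.

For the last claim, $\phi_X$ is the only map with $R(f \ot Y) \comp \phi_X=\phi_L \comp (Ff \ot Z)$ for all $L \in \LL$ and $f : X \to L$.
\qed\end{proof}

\begin{proposition}\label{prop:dual}
Every endofunctor $F$ has an $R$-dual, and $\du{F}$ is accessible.
\end{proposition}
\begin{proof}
Put $EY=\prod_{L \in \LL} (FL \lol R(L \ot Y))$. The functor $E$ is accessible, as a small product of composites of accessible functors. By Lemma~\ref{lem:uniform}, restriction to $\LL$ is an injection
\begin{equation}\label{eq:inj}
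\Phi_F(Z,Y) \to \C(Z,EY),
\end{equation}
natural in $Z$ and $Y$. So $\Phi_F(-,Y)$ is a functor $\C\op \to \Set$. It preserves limits because all functors $W \ot {-}$ preserve colimits. As $\C$ is locally presentable, it is representable. Thus $\du{F}$ exists.

Choose $\kappa$ as in (P2) so large that $E$ preserves $\kappa$-filtered colimits. We show that $\du{F}$ preserves them too. Let $Y=\mathrm{colim}_i\, Y_i$ be such a colimit. It suffices to show that
\[
\mathrm{colim}_i\, \Phi_F(G,Y_i) \to \Phi_F(G,Y)
\]
is bijective for all $\lambda$-presentable $G$. It is injective by~\eqref{eq:inj}, since the corresponding map for $\C(G,E{-})$ is bijective.

For surjectivity, take $\phi \in \Phi_F(G,Y)$. Its restriction $G \to EY$ factors through $EA$ for some $A \to Y$ with $A$ $\kappa$-presentable. By (P2), it factors through $Em$ for a $\lambda$-pure $m : Y' \to Y$ with $Y'$ $\kappa$-presentable. Let $p,q : Y \to Q$ be the cokernel pair of $m$. The two families
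\[
R(X \ot p) \comp \phi_X \quad\text{and}\quad R(X \ot q) \comp \phi_X
\]
belong to $\Phi_F(G,Q)$ and agree for $X \in \LL$. By Lemma~\ref{lem:uniform}, they agree for \emph{all} $X$. By Lemma~\ref{lem:pure}, $\phi_X=R(X \ot m) \comp \phi'_X$ for unique maps $\phi'_X$. These are natural, in either reading, because all $R(X \ot m)$ are monic. So $\phi$ comes from $\Phi_F(G,Y')$. Finally, $m$ factors through some $Y_i$, as $Y'$ is $\kappa$-presentable.
\qed\end{proof}

\subsection{From duals to Sweedler duals}

\begin{proof}[of Theorem~\ref{thm:main}]
Assume (i). Proposition~\ref{prop:dual} gives (ii). For (iii), let $T$ be any monad. Objects $Y$ with a member of $\Phi_T(Y,Y)$, and maps satisfying~\eqref{eq:map}, form the category of coalgebras of the accessible functor $\du{T}$. This is an inserter of accessible functors, so it is accessible, with accessible forgetful functor \cite[Thm.~2.72]{AR94}.

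The sides of the two equations~\eqref{eq:runner} belong to $\Phi_\Id(Y,Y)$ and $\Phi_{TT}(Y,Y)$ respectively. By Lemma~\ref{lem:uniform}, the equations hold for all $X$ if they hold for $X \in \LL$. For fixed $X$, each side is natural in the coalgebra $Y$. So $\Run(T,R)$ is the joint equifier of a \emph{set} of pairs of natural transformations between accessible functors, and is accessible \cite[Lemma~2.76]{AR94}. By Lemma~\ref{lem:epi}, it is cocomplete, hence locally presentable, and $U$ preserves colimits. Therefore $U$ has a right adjoint, which is accessible \cite[Prop.~2.23]{AR94}. Lemma~\ref{lem:cofree} gives (iii) and the accessibility of $\sd{T}$.

Natural transformations $T \to R$ are the members of $\Phi_T(I,I)$, and monad maps are the runner structures on $I$. Under (ii), they inject into $\C(I,\du{T}I)$. Under (iii), monad maps inject into $\C(I,\sd{T}I)$ by Lemma~\ref{lem:cofree}. So either condition implies (iv). Lastly, (iv) implies (i) by Proposition~\ref{prop:nec}.
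\qed\end{proof}

\section{Computing the Sweedler dual}
\label{sec:computing}

We now let $\C$ be Cartesian closed with equalizers and take $R=\Id$. We do not assume local presentability. We write $\fun$ for the exponential and reason with generalized elements.

\subsection{Runners as machines}

Write $B_F=\int_X FX \fun X$ when this end exists. For a monad $T$, put $M=T1$ and $e=\eta_1(\ast) \in M$. For $t \in TX$, put $|t|=T{!}\,(t) \in M$.

The second component $TX \times Z \to Y$ of a member of $\Phi_T(Z,Y)$ is determined by its instance at $X=1$, which is arbitrary. Hence
\[
\du{T}Y \cong B_T \times (M \fun Y).
\]
So a $\du{T}$-coalgebra is a Moore machine: an object $S$ with an output map $b : S \to B_T$ and a transition map $(s,m) \mapsto s \cdot m$. Write $s(t)$ for $b(s)_X(t)$. The corresponding family is $\theta(t,s)=(s(t),\, s \cdot |t|)$, and the runner equations become
\begin{equation}\label{eq:machine}
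\begin{aligned}
s(\eta x) &= x &&(x \in X), &\qquad s(\mu t) &= (s \cdot |t|)(s(t)) &&(t \in TTX),\\
s \cdot e &= s, && & s \cdot \mu t &= (s \cdot |t|) \cdot s(t) &&(t \in TT1).
\end{aligned}
\end{equation}
For general $X$, the last equation reads $s \cdot |\mu t|=(s \cdot |t|) \cdot |s(t)|$. This follows from the displayed case applied to $TT{!}\,(t)$.

If $B_\Id$ and $B_{TT}$ exist too, then~\eqref{eq:machine} says that two maps
\[
p_S, q_S : S \to PS, \qquad PS = B_\Id \times B_{TT} \times S \times (TT1 \fun S)
\]
are equal. These maps are natural in the machine $S$, and $P$ preserves monomorphisms.

\subsection{The Sweedler dual as an equalizer}

If $\C$ has countable products, the cofree machine on $Y$ is
\[
WY=\textstyle\prod_{n \geq 0} (M^n \fun (B_T \times Y)).
\]
Its output and counit are given by evaluation at the empty word, and its transition by $(w \cdot m)(\bar m)=w(m\bar m)$. We write $w \cdot \bar m$ for iterated transitions.

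If $T$ is strong, we write $m \seq u \in TX$ for the sequential composition of $m \in M$ and $u \in TX$. This makes $M$ a monoid with unit $e$ that acts naturally on each $TX$.

\begin{theorem}\label{thm:ccc}
Let $\C$ be Cartesian closed with equalizers, and let $T$ be a monad for which $B_\Id$, $B_T$ and $B_{TT}$ exist.
\begin{enumerate}[label=(\roman*)]
\item If $\C$ has countable products, then $T$ has a Sweedler dual. The object $\sd{T}Y$ is the equalizer of the two maps $WY \to \prod_n (M^n \fun PWY)$ that send $w$ to $\lambda \bar m.\, p(w \cdot \bar m)$ and to $\lambda \bar m.\, q(w \cdot \bar m)$.
\item In the strong reading, no infinite products are needed. The object $\sd{T}Y$ is the subobject of those $(\beta,k) \in \du{T}Y$ that satisfy
\begin{equation}\label{eq:two}
\beta(\mu t)=\beta(|t| \seq \beta(t)) \quad (t \in TTX), \qquad
k(\mu t)=k(|t| \seq \beta(t)) \quad (t \in TT1).
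\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases, call the proposed object $N$. By Lemma~\ref{lem:cofree}, it is enough to show that $N$ is the cofree runner on $Y$.

(i) By construction, $N$ is closed under transitions, so it is a submachine of $WY$. The case $n=0$ of its defining equation gives $p_N=q_N$, since $PN \to PWY$ is monic. So $N$ is a runner. Let $S$ be a runner. A map $S \to Y$ induces a unique machine map $h : S \to WY$, and
\[
p(h(s) \cdot \bar m)=Ph\,(p_S(s \cdot \bar m))=Ph\,(q_S(s \cdot \bar m))=q(h(s) \cdot \bar m).
\]
So $h$ factors uniquely through $N$.

(ii) Here $N$ is the equalizer of two maps $\du{T}Y \to B_{TT} \times (TT1 \fun Y)$. Make $\du{T}Y$ a machine with output $\beta$ and transition
\[
(\beta,k) \cdot m=(\beta(m \seq {-}),\, k(m \seq {-})),
\]
and take $(\beta,k) \mapsto k(e)$ as the counit. Strong naturality says that $\beta(Tf\,(t))=f(\beta(t))$ for generalized elements $f$ of $X \fun X'$. In particular, $\beta(m \seq \eta x)=x$.

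We have $\mu(m \seq t)=m \seq \mu t$ and $|m \seq t|=m \seq |t|$. Applying~\eqref{eq:two} to $m \seq t$ thus shows that $N$ is closed under transitions. Three of the equations~\eqref{eq:machine} hold in $N$ immediately. For the remaining one, $s \cdot \mu t=(s \cdot |t|) \cdot s(t)$, take $u \in TX$ and put $t'=T(\lambda n.\, n \seq u)\,(t)$. Then
\[
\mu t'=\mu t \seq u, \qquad |t'|=|t|, \qquad \beta(t')=\beta(t) \seq u .
\]
Now~\eqref{eq:two} for $t'$ gives $\beta(\mu t \seq u)=\beta(|t| \seq \beta(t) \seq u)$, and the same for $k$ when $X=1$. This is the required equation, so $N$ is a runner.

Let $S$ be a runner and $g : S \to Y$. Applying~\eqref{eq:machine} to $t=m \seq \eta u$ and $t=m \seq \eta n$ gives
\[
s(m \seq u)=(s \cdot m)(u), \qquad s \cdot (m \seq n)=(s \cdot m) \cdot n .
\]
Hence $h(s)=(b(s),\, \lambda m.\, g(s \cdot m))$ is a machine map whose composite with the counit is $g$. By these two identities and~\eqref{eq:machine}, it lands in $N$. It is the only such map, because $k(m)$ is the counit applied to $(\beta,k) \cdot m$.
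\qed\end{proof}

On $\Set$, part (ii) gives $\sd{T}Y=\sum_\beta\, (M/{\sim_\beta}) \fun Y$. Here $\beta$ ranges over the solutions of the first equation of~\eqref{eq:two}, and $\sim_\beta$ is the equivalence relation generated by $\mu t \sim_\beta |t| \seq \beta(t)$. For accessible $T$, this is Garner's formula~\cite{Gar22}. The next result shows that the required ends exist on $\Set$ for every $T$. It also covers categories that are not locally presentable, such as that of dcpos.

\begin{corollary}
Let $\C$ be complete, well-powered and Cartesian closed. In the plain reading, every monad on $\C$ has a Sweedler dual if and only if $\C$ has a cogenerating set. In that case, all the ends $B_F$ exist.
\end{corollary}
\begin{proof}
Let $\K$ be a cogenerating set and $E=\prod_{K \in \K}(FK \fun K)$. For each $X$, pull back the monomorphism $(FX \fun X) \to \prod_{K \in \K,\, f : X \to K}(FX \fun K)$ along the map that sends $a \in E$ to $(a_K \comp Ff)_{K,f}$. Let $B$ be the intersection of the resulting subobjects of $E$. A map $a : Z \to E$ factors through $B$ exactly when there are maps $\phi_X : FX \times Z \to X$ with $f \comp \phi_X=a_K \comp (Ff \times Z)$ for all $f : X \to K$. Such a family is unique and natural, as $\K$ cogenerates, and $\phi_K=a_K$. Every natural family arises in this way. So $B=B_F$, and Theorem~\ref{thm:ccc} applies.

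Conversely, a monad map $\pi : T \to \Id$ gives a law $\pi_X \times Y$ of $T$ and the identity comonad. If $\sd{T}$ exists, $\pi$ is determined by the component $1 \to \sd{T}1$ of the induced comonad map. So there is only a set of such $\pi$, and Proposition~\ref{prop:nec} applies.
\qed\end{proof}

\section{Arbitrary residual monads}
\label{sec:large}

Theorem~\ref{thm:main} assumes nothing about $T$, but still assumes that $R$ is accessible. This assumption cannot just be deleted. The powerset monad $\Pow$ has the test set $\{2\}$. However, the $\Pow$-residual runners of the monad $\mathbb{N} \times {-}$ are the coalgebras of the functor $\Pow$, and none of them is final.

On $\Set$, in view of Example~\ref{ex:set}, one would hope that accessibility of $R$ is the exact condition. Whether it is depends on the set theory.

\begin{theorem}\label{thm:set}
Let $\C=\Set$.
\begin{enumerate}[label=(\roman*)]
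\item Assume $V=L$. For any monad $R$, all monads have $R$-Sweedler duals if and only if $R$ is accessible.
\item Assume that there is a proper class of measurable cardinals. Then there is a monad $R$ that is not accessible and for which all monads have $R$-Sweedler duals.
\end{enumerate}
\end{theorem}

So the equivalence in (i) is independent of our axioms, provided that a proper class of measurable cardinals is consistent.

\subsection{Necessity of accessibility}

An ultrafilter on an infinite set $A$ is \emph{uniform} if all its members have size $|A|$. It is \emph{regular} if it contains a family of $|A|$ sets such that each point lies in only finitely many of them. We use two consequences of $V=L$: the generalized continuum hypothesis (GCH), and Donder's theorem that every uniform ultrafilter is regular~\cite{Don88}.

\begin{proof}[of Theorem~\ref{thm:set}(i)]
One direction is Example~\ref{ex:set}. Suppose that all $R$-Sweedler duals exist. We may assume that $\eta^R$ is injective, for otherwise all sets $RX$ have at most one element and $R$ is accessible.

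By Lemma~\ref{lem:cofree} and Proposition~\ref{prop:nec}, $R$ has a test set. Let $K$ be an infinite set into which all its members embed, and fix $c \in K$. For nonempty $A$, an element $r \in RA$ is determined by the values
\[
r(f) := Rf\,(r) \qquad (f : A \to K).
\]
Say that $S \subseteq A$ \emph{supports} $r$ if $r(f)=r(f')$ whenever $f$ and $f'$ agree on $S$. If $S$ and $S'$ support $r$, so does $S \cap S'$: compare $f$ and $f'$ with the function that is $f$ on $S$ and $f'$ elsewhere. A nonempty $S$ supports $r$ exactly when $r$ comes from $RS$. Indeed, if $S$ supports $r$, then $R\rho\,(r)=r$ for any idempotent $\rho : A \to A$ with image $S$.

The runners of the free monad on $K \times {-}$ are the coalgebras $Y \to (RY)^K$. By Lemma~\ref{lem:cofree}, there is a cofree one $N$ on $K$. It is nonempty, as there is a runner on $1$, and $N \cong K \times (RN)^K$ by Lambek's lemma. So $\nu=|N|$ satisfies $|RN| \leq \nu$ and $\nu^{|K|}=\nu$. By K\"onig's theorem, the regular cardinal $\lambda=\mathrm{cf}\,\nu$ exceeds $|K|$. Call a set \emph{small} if it has fewer than $\lambda$ elements. We show in three steps that every $r \in RA$ has a small support. Since $R$ preserves injections with nonempty domain, this implies that $R$ is $\lambda$-accessible (cf.~\cite{AP04}).

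\paragraph{Step 1: $A=\lambda$.}
There are more than $\nu$ functions $\lambda \to \nu$ of which any two agree only on a small set. To see this, write any family of at most $\nu$ functions as an increasing union of subfamilies $\mathcal{G}_i$ ($i<\lambda$) of size less than $\nu$. Choosing $x(i) \notin \{y(i) \mid y \in \mathcal{G}_i\}$ gives a function that agrees with each of them only on a small set. So a maximal family has more than $\nu$ members. Taking graphs and using $\lambda \times \nu \cong N$, we get more than $\nu$ injections $\lambda \to N$ whose images have pairwise small intersections.

Let $r \in R\lambda$. As $|RN| \leq \nu$, two of these injections satisfy $Rg\,(r)=Rg'\,(r)$. This element is supported by both images, hence by their small intersection $S$. Then $g^{-1}S$ supports $r$, as one sees by extending functions along $g$ with the value $c$.

We will use the following consequence. Suppose that all elements of $R\kappa$ have small supports. Let $r \in RA$, and let $A$ be partitioned into at most $\kappa$ blocks. Then there is a union $S$ of fewer than $\lambda$ blocks such that $r(f)=r(f')$ whenever $f$ and $f'$ are constant on each block and agree on $S$. To find it, label the blocks by a map $h : A \to \kappa$ and pull back a small support of $Rh\,(r)$. We call $S$ a \emph{block support}.

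\paragraph{Step 2: $A=\lambda^+$.}
Let $r \in R\lambda^+$. Write $f|D$ for the function that is $f$ on $D$ and $c$ elsewhere. We first claim that, for any $f,f' : \lambda^+ \to K$, there is a bounded $D \subseteq \lambda^+$ with
\begin{equation}\label{eq:cut}
r(f|D)=r(f) \quad\text{and}\quad r(f'|D)=r(f').
\end{equation}

Choose injections $e_\beta : \beta \to \lambda$ for $\beta<\lambda^+$. For each $\xi<\lambda^+$, partition $\lambda^+$ by making the points $\beta \leq \xi$ singletons and grouping the others by $(e_\beta(\xi),f(\beta),f'(\beta))$. There are at most $\lambda$ blocks, so Step~1 gives a block support. As $\lambda$ is regular, there is an $i_\xi<\lambda$ such that the block support is contained in
\[
D_\xi=(\xi+1) \cup \{\beta>\xi \mid e_\beta(\xi)<i_\xi\}.
\]
This set is a union of blocks, so it satisfies~\eqref{eq:cut}.

Choose a set $\Xi$ of $\lambda$ many ordinals $\xi$ with the same $i_\xi$, and choose $\alpha<\lambda^+$ with $\Xi \subseteq \alpha$. For $\beta \geq \alpha$, the set $\Xi_\beta=\{\xi \in \Xi \mid \beta \in D_\xi\}$ is small, because $e_\beta$ is injective. Partition $\lambda^+$ again, making the points below $\alpha$ singletons and grouping the others by $(\Xi_\beta,f(\beta),f'(\beta))$. By GCH, there are at most $\lambda^{<\lambda}=\lambda$ blocks. Each $D_\xi$ with $\xi \in \Xi$ is a union of blocks. Let $S$ be a block support. The union of the $\Xi_\beta$ for $\beta \in S \setminus \alpha$ is small, so we can pick $\xi \in \Xi$ outside it. Then $D_\xi \cap S \subseteq \alpha$. Hence $f|D_\xi$ and $f|(D_\xi \cap \alpha)$ agree on $S$, and likewise for $f'$. So $D=D_\xi \cap \alpha$ proves the claim.

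Now suppose that no ordinal below $\lambda^+$ supports $r$. By the claim, we can recursively choose a strictly increasing sequence of ordinals $\alpha_j<\lambda^+$ ($j<\lambda$) and functions $f_j$, $f'_j$ that agree below $\alpha_j$, equal $c$ from $\alpha_{j+1}$ on, and satisfy $r(f_j) \neq r(f'_j)$. Let $\alpha^*=\sup_j \alpha_j<\lambda^+$. Partition $\lambda^+$ into the singletons below $\alpha^*$ and one more block. A block support $S$ has $S \cap \alpha^* \subseteq \alpha_j$ for some $j$. Then $f_j$ and $f'_j$ agree on $S$, a contradiction. So $r$ comes from a subset of size at most $\lambda$, and it has a small support by Step~1.

\paragraph{Step 3: arbitrary $A$.}
Suppose that $r \in RA$ has no small support. Then some ultrafilter $\mathcal{U}$ contains all supports of $r$ and no small set. Its restriction to a member of least size is uniform, hence regular. So there are $X_\xi \in \mathcal{U}$ ($\xi<\lambda$) such that each point lies in finitely many of them. The complement of $X_\xi$ is not in $\mathcal{U}$, so it does not support $r$. Choose $f_\xi$, $f'_\xi$ that agree outside $X_\xi$ and have $r(f_\xi) \neq r(f'_\xi)$.

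Group the points $a \in A$ by the set $\{\xi \mid a \in X_\xi\}$ and by all the values $f_\xi(a)$, $f'_\xi(a)$. By GCH, there are at most $2^\lambda=\lambda^+$ blocks, so Step~2 gives a block support $S$. Each block meets finitely many $X_\xi$, so some $X_\xi$ is disjoint from $S$. Then $f_\xi$ and $f'_\xi$ agree on $S$, a contradiction.
\qed\end{proof}

\subsection{A residual monad of ultrafilters}

We now build a monad with operations of arbitrarily large arity, but with long gaps between the arities. The gaps are frequent enough to accommodate any given $T$.

\begin{proof}[of Theorem~\ref{thm:set}(ii)]
For an infinite cardinal $\sigma$, put $\sigma^*=2^{2^\sigma}$. Note that $(\sigma^*)^{\sigma^+}=\sigma^*$. Let $RX$ be the set of countably complete ultrafilters $\mathcal{U}$ on $X$ with the following property: for every infinite $\sigma$ and every $h : X \to Z$ with $|Z| \leq \sigma^*$, the image ultrafilter $h_*\mathcal{U}$ contains a set of size at most $\sigma$.

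\paragraph{The monad $R$.}
These ultrafilters include the principal ones and are closed under images. Let $\mathcal{V} \in RRX$, and let $\mathcal{W}=\{E \mid \{\mathcal{U} \mid E \in \mathcal{U}\} \in \mathcal{V}\}$. This ultrafilter is countably complete. Given $h : X \to Z$ as above, choose $S_{\mathcal{U}} \in h_*\mathcal{U}$ of size at most $\sigma$ for each $\mathcal{U} \in RX$. The map $\mathcal{U} \mapsto S_{\mathcal{U}}$ takes at most $(\sigma^*)^\sigma=\sigma^*$ values. So it takes at most $\sigma$ values on some member of $\mathcal{V}$. The union of these values has size at most $\sigma$ and lies in $h_*\mathcal{W}$. Thus $R$ is a submonad of the ultrafilter monad. It preserves injections, and $\mathcal{U} \in RX$ comes from $RS$ exactly when $S \in \mathcal{U}$.

If $\kappa$ is measurable, a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ lies in $R\kappa$. For $\sigma \geq \kappa$ the condition is trivial. For $\sigma<\kappa$ we have $\sigma^*<\kappa$, so the images in question are principal. This ultrafilter comes from no subset of size less than $\kappa$. As there are arbitrarily large such $\kappa$, the monad $R$ is not accessible.

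\paragraph{The dual.}
Let $T$ be any monad. Every $E \subseteq X \times Y$ is the preimage of the membership relation under $f \times Y$ for some $f : X \to \Pow Y$. So a natural family $\phi_X : TX \to R(X \times Y)$ is determined by its component at $\Pow Y$. These families therefore form a set, which is $\du{T}Y$. The functor $\du{T}$ preserves injections.

Fix a set $C$, on which we want a cofree runner. Take an infinite $\sigma_0 \geq |C|$. Let $\sigma_{n+1}$ exceed $2^{\sigma_n}$ and all $|TX|$ with $|X| \leq \sigma_n$, and put $\sigma=\sup_n \sigma_n$. We claim that, whenever $|Y| \leq \sigma^*$,
\begin{enumerate}[label=(\alph*)]
\item every $\phi \in \du{T}Y$ comes from $\du{T}S$ for some $S \subseteq Y$ with $|S| \leq \sigma$;
\item $|\du{T}Y| \leq \sigma^*$.
\end{enumerate}
For $m \in T1$, the ultrafilter $\phi_1(m) \in RY$ contains a set of size at most $\sigma$. By countable completeness, it contains a set $S_m$ of size less than $\sigma$. By naturality, $X \times S_m \in \phi_X(t)$ whenever $m=T{!}\,(t)$. So $S=\bigcup_m S_m$ proves (a).

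Next, whether $E \in \phi_X(t)$ depends only on $E \cap (X \times S_m)$. This set is the preimage of the membership relation under $f \times Y$ for some $f : X \to \Pow S_m$, and $|\Pow S_m|<\sigma$. So $\phi$ is determined by the values $\phi_X(t)$ where $X$ is a cardinal below $\sigma$. There are at most $\sigma$ such pairs $(X,t)$. For these $X$, each element of $R(X \times Y)$ is generated by an ultrafilter on a subset of size at most $\sigma$, so $|R(X \times Y)| \leq (\sigma^*)^\sigma \cdot 2^{2^\sigma}=\sigma^*$. This proves (b).

\paragraph{The cofree runner.}
Put $H=C \times \du{T}{-}$ and consider its final sequence, with $W_0=1$, $W_{i+1}=HW_i$ and limits at limit ordinals. If some connecting map $W_{i+1} \to W_i$ is invertible, then $W_i$ carries the final $H$-coalgebra (see~\cite{Wor05}).

By (b) and induction, $|W_i| \leq \sigma^*$ for $i \leq \sigma^+$. By (a), any two elements of $HW_{\sigma^+}$ come from $HS$ for some $S \subseteq W_{\sigma^+}$ of size at most $\sigma$. As $\sigma^+$ is regular, some projection $p_i : W_{\sigma^+} \to W_i$ with $i<\sigma^+$ is injective on $S$. So $Hp_i$ separates the two elements if they differ. But $Hp_i$ is the connecting map $HW_{\sigma^+} \to W_{\sigma^+}$ followed by $p_{i+1}$. Hence this connecting map is injective. Since $H$ preserves injections, the rest of the sequence is a decreasing chain of subsets of $W_{\sigma^+}$, and it stabilizes. We obtain a cofree $\du{T}$-coalgebra on $C$.

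Inside it, take the union of the images of all coalgebra maps from runners. This is a subcoalgebra, and a runner by Lemma~\ref{lem:epi}. It is therefore the cofree runner on $C$. By Lemma~\ref{lem:cofree}, $T$ has an $R$-Sweedler dual.
\qed\end{proof}

\section{Related work}

Interaction laws, their residual version and the Sweedler dual of a monad are due to Katsumata, Rivas and Uustalu~\cite{KRU}. They build on Uustalu's runners~\cite{Uus15} and on Power and Shkaravska's work on comodels~\cite{PS04}, which proves comonadicity over $\Set$ for theories with rank. Uustalu and Voorneveld~\cite{UV20} described residual laws as functors into runners.

The closest work to Theorem~\ref{thm:main} is that of McDermott, Rivas and Uustalu~\cite{MRU22}. They obtain the greatest interacting comonad as a Sweedler hom in the duoidal category of accessible strong functors, and identify its coalgebras with runners. There, accessibility of $T$ bounds the size of the ends involved, and no test set is needed. Theorem~\ref{thm:main} gives the exact condition under which existence extends to all $T$.

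The closest work to Theorem~\ref{thm:ccc} is Garner's~\cite{Gar22}. The equations~\eqref{eq:two} are internal forms of his admissibility condition and his equivalence of commands. Part (i) uses the familiar description of a cofree coalgebra in a covariety as a greatest subcoalgebra~\cite{Rut00}. Garner, Renata and Wu~\cite{GRW26} recently gave topological and localic refinements of Garner's construction, again for monads with rank on $\Set$.

Section~\ref{sec:large} adapts several known techniques. Ad\'amek, Koubek and Trnkov\'a~\cite{AKT01} used regularity of ultrafilters to show that, consistently, all left exact set functors are accessible. We have no exactness, and use a test set and a fixed point instead. The counting in Step~1 goes back to Koubek~\cite{Kou71}. Step~2 is an Ulam matrix argument of the kind used for ultrafilters by Kunen and Prikry~\cite{KP71}. The convergence argument for the final sequence follows Worrell~\cite{Wor05}.

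\section{Conclusion and future work}

For an accessible residual monad on a locally presentable base, the lack of a test set is the only obstruction to the existence of all Sweedler duals. Without residual effects, this is a property of the base category alone, and in the Cartesian case the Sweedler dual is an explicit equalizer.

Two problems remain open. For residual monads that are not accessible, we have a complete answer only on $\Set$ and under $V=L$. In general, we know only that a test set is necessary and not sufficient. Is there an exact condition that needs no extra axioms, perhaps in terms of gaps between arities? Also, Theorem~\ref{thm:ccc} relies on separating the return value from the final state. For which residual monads and tensor products is there a comparable formula?

\end{document}
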